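\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title{Complex maximal projection constants are attained in \(\ell_\infty^d\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

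\begin{document}

\maketitle

\begin{abstract}
Let \(\Pi_n\) be the largest absolute projection constant of an \(n\)-dimensional complex Banach space. We prove for every \(n\geq 1\) that \(\Pi_n\) is attained by a subspace of \(\ell_\infty^d\) for some finite \(d\). This was known over the reals, and over the complex numbers in those dimensions in which \(n^2\) equiangular lines exist. As a consequence, \(\Pi_n\) is always an algebraic number. The main tool is a finite rank theorem: a Hermitian kernel with non-negative diagonal and finitely many positive squares has finite rank whenever its entrywise square is positive semidefinite and of finite rank.
\end{abstract}

\section{Introduction}

\subsection{Overview}
Banach spaces are complex unless we say otherwise. For a finite-dimensional subspace \(E\) of a Banach space \(X\), let \(\Pi(E,X)\) be the infimum of the norms of the linear projections of \(X\) onto \(E\). The supremum of \(\Pi(E,X)\) over all \(X\) containing \(E\) isometrically is the \textit{absolute projection constant} \(\Pi(E)\). If \(E\subset\ell_\infty^d\), then \(\Pi(E)=\Pi(E,\ell_\infty^d)\). We are concerned with the numbers
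\[
\Pi_n:=\max\{\Pi(E):\dim E=n\},\qquad
\Pi(n,d):=\max\{\Pi(E):\dim E=n,\ E\subset\ell_\infty^d\}.
\]
Both maxima exist by compactness. The sequence \(\Pi(n,d)\) is non-decreasing in \(d\) and converges to \(\Pi_n\).

Kadec and Snobar \cite{KS} proved that \(\Pi_n\leq\sqrt n\). Building on work of Bukh and Cox \cite{BC}, Der\k{e}gowska and Lewandowska \cite{DL} established the sharper estimate
\begin{equation}\label{eq:DL}
\Pi_n\leq \frac{1+(n-1)\sqrt{n+1}}{n},
\end{equation}
which had been stated in \cite{KTJ}. If \(\C^n\) contains \(n^2\) equiangular lines, then \(\Pi(n,n^2)\) equals the right-hand side of \eqref{eq:DL}, see \cite{KLL,DL}. For these \(n\), Kobos \cite{Kobos} described all spaces with \(\Pi(E)=\Pi_n\). Zauner's conjecture \cite{Zauner} predicts that such lines exist for every \(n\). It would therefore give a positive answer to the following question.

\begin{question}\label{qu:main}
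Let \(n\geq 1\). Is there an integer \(d\) such that \(\Pi(n,d)=\Pi_n\)?
\end{question}

For real scalars, a positive answer was claimed in \cite{B1}. After Kobos found an error in the proof, Basso \cite{B3} posed the statement as an open problem. It was settled recently by Kumar, Mohar, Mojallal and Pragada \cite{KMMP}, who showed that \(d=2^n\binom{n+1}{2}\) suffices. The real problem is governed by matrices with entries \(\pm1\), and so it is accessible to combinatorial arguments. Over \(\C\), the signs become phases that vary continuously. To our knowledge, Question \ref{qu:main} has not been answered for any \(n\) for which \(n^2\) equiangular lines are not known to exist.

\subsection{Main result}
We answer Question \ref{qu:main} in all dimensions. In fact, every extremal space gives rise to an extremal subspace of some \(\ell_\infty^d\).

\begin{theorem}\label{thm:main}
Let \(n\geq 1\) and let \(E\) be an \(n\)-dimensional complex Banach space with \(\Pi(E)=\Pi_n\). Then there are finitely many functionals \(f_1,\dots,f_d\) in the unit ball of \(E^*\) such that
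\[
E_0:=\bigl\{(f_1(v),\dots,f_d(v)):v\in E\bigr\}\subset\ell_\infty^d
\]
has dimension \(n\) and \(\Pi(E_0)=\Pi_n\). In particular, \(\Pi(n,d')=\Pi_n\) for all \(d'\geq d\).
\end{theorem}

Theorem \ref{thm:main} is proved in Section \ref{sec:main}. In contrast to \cite{KMMP}, our argument gives no explicit bound for \(d\). It does not determine the value of \(\Pi_n\) either, but it has the following consequence.

\begin{corollary}\label{cor:alg}
The number \(\Pi_n\) is algebraic for every \(n\geq 1\).
\end{corollary}

Let \(\mathcal{P}_{n,d}\) be the set of complex \(d\times d\) orthogonal projection matrices of rank \(n\). The \textit{quasimaximal projection constants}
\[
M(n,d):=\max\Bigl\{\frac1d\sum_{i,j=1}^d\abs{p_{ij}}:P\in\mathcal{P}_{n,d}\Bigr\}
\]
satisfy \(\sup_d M(n,d)=\Pi_n\), see \cite{DL}. Blowing up a finite maximizer yields a quadratic rate of convergence.

\begin{corollary}\label{cor:rate}
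For every \(n\geq 1\) there is a constant \(C_n\) such that \(0\leq\Pi_n-M(n,d)\leq C_n d^{-2}\) for all \(d\geq n\).
\end{corollary}

\subsection{A finite rank theorem}
Our argument shares some features with the method of Basso \cite{B2}, which goes back in part to Chalmers and Lewicki \cite{CL}. There, a maximizer is encoded by an orthogonal projection matrix \(P\) and a system of weights. The weights are varied by blowing up the sign pattern of \(P\), and maximality is exploited through the spectrum of the matrix \(\abs{P}\) of absolute values. We vary the weights to second order. This shows that, at a maximizer, \(\abs{P}\) has at most \(n^2+1\) positive eigenvalues, however large its size. In addition, the entrywise square of \(\abs{P}\) is positive semidefinite and has rank at most \(n^2\). The next theorem shows that these two properties are very restrictive.

A \textit{Hermitian kernel} on a set \(T\) is a function \(F\colon T\times T\to\C\) with \(F(y,x)=\overline{F(x,y)}\). It has \textit{finitely many positive squares} if the number of positive eigenvalues of the matrices \((F(x_i,x_j))_{i,j=1}^N\), where \(N\geq1\) and \(x_i\in T\), is bounded. Its \textit{rank} is the dimension of the span of the functions \(F(\cdot,y)\), \(y\in T\).

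\begin{theorem}\label{thm:rank}
Let \(F\) be a Hermitian kernel on a set \(T\). Suppose that
\begin{enumerate}
\item \(F(x,x)\geq0\) for all \(x\in T\);
\item \(F\) has finitely many positive squares;
\item there is a map \(z\colon T\to\C^m\) with \(F(x,y)^2=\ip{z(x)}{z(y)}\) for all \(x,y\in T\).
\end{enumerate}
Then \(F\) has finite rank.
\end{theorem}

The first condition cannot be dropped, as the kernel \(1-2\delta_{xy}\) on an infinite set shows. In the third condition it is not enough that \(F^2\) has finite rank: the kernel \(\abs{x-y}\) on \(\R\) has one positive square and infinite rank.

The second variation on the support of an optimal measure is a standard tool in energy minimization, see for example \cite{BGMPV}. The work closest to Theorem \ref{thm:rank} that we know of is that of Park \cite{Park}, who obtains finitely supported minimizers from finite rank properties of positive semidefinite kernels. Our kernel is indefinite, and its number of negative squares is not bounded a priori. The proof, given in Section \ref{sec:rank}, embeds \(T\) into a complex cone with compact base that is locally an analytic set. The local step is in the spirit of Calabi's extension arguments \cite{Calabi}, and the last step is the finiteness argument of Cartan and Serre \cite{CS}.

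\subsection{Conventions}
Inner products are linear in the first variable, and \(\abs{x}\) is the Euclidean norm of \(x\in\C^n\). We follow \cite{B2} in writing \(\Pi\) rather than the more common \(\lambda\). Note that \(\Pi_k\leq\Pi_n\) for \(k\leq n\), since \(\Pi(E\oplus_\infty\C)\geq\Pi(E)\).

\section{Projection constants and isotropic measures}

We call a compactly supported Borel probability measure \(\mu\) on \(\C^n\) \textit{isotropic} if \(\int xx^*\,d\mu(x)\) is the identity matrix. Its \textit{energy} is
\[
\En(\mu):=\iint\abs{\ip{x}{y}}\,d\mu(x)\,d\mu(y).
\]
Up to normalization, this is the first moment studied in \cite{BC}. We use Carath\'eodory's theorem in the following form. Given a finite measure on a compact set \(K\) and finitely many continuous functions on \(K\), there is a finitely supported measure on \(K\) with the same mass and the same integrals of these functions.

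\subsection{From measures to subspaces}
The following lemma is the complex form of an argument from \cite{CL,B2}. It rests on Fan's maximum principle \cite{Fan} and its equality case.

\begin{lemma}\label{lem:lower}
Every isotropic measure \(\mu\) on \(\C^n\) satisfies \(\En(\mu)\leq\Pi_n\). If \(\mu=\sum_{i=1}^d w_i\delta_{x_i}\) with \(w_i>0\), and \(\En(\mu)=\Pi_n\), then the \(n\)-dimensional space
\[
E_\mu:=\bigl\{(\ip{v}{x_1},\dots,\ip{v}{x_d}):v\in\C^n\bigr\}\subset\ell_\infty^d
\]
satisfies \(\Pi(E_\mu)=\Pi_n\).
\end{lemma}

\begin{proof}
Suppose first that \(\mu=\sum_{i=1}^d w_i\delta_{x_i}\) with \(w_i>0\), and put \(D:=\diag(\sqrt{w_1},\dots,\sqrt{w_d})\). By isotropy, the matrix \(P\) with entries
\begin{equation}\label{eq:P}
p_{ij}:=\sqrt{w_iw_j}\,x_i^*x_j
\end{equation}
belongs to \(\mathcal{P}_{n,d}\), and its range is \(DE_\mu\). Let \(S\) be the Hermitian matrix with \(s_{ij}=p_{ij}/\abs{p_{ij}}\) if \(p_{ij}\neq0\), and \(s_{ij}=0\) otherwise. For \(A:=DSD\) we have \(\Tr(AP)=\En(\mu)\).

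Let \(Q\) be any maximizer of \(\Tr(AQ)\) over \(\mathcal{P}_{n,d}\). Differentiating \(\Tr(Ae^{tB}Qe^{-tB})\) at \(t=0\), for all skew-Hermitian \(B\), shows that \(A\) and \(Q\) commute. Hence \(E:=D^{-1}Q(\C^d)\) is invariant under \(D^{-1}AD=SD^2\), and the restriction of \(SD^2\) to \(E\) has trace \(\Tr(AQ)\). Every projection \(R\) of \(\ell_\infty^d\) onto \(E\) therefore satisfies
\[
\Tr(AQ)=\Tr(SD^2R)=\sum_{i,j=1}^d s_{ij}w_jr_{ji}\leq\sum_{j=1}^d w_j\sum_{i=1}^d\abs{r_{ji}}\leq\norm{R}.
\]
Thus \(\En(\mu)\leq\Tr(AQ)\leq\Pi(E)\leq\Pi_n\). If \(\En(\mu)=\Pi_n\), then \(P\) itself is a maximizer. Taking \(Q=P\) gives \(E=E_\mu\), and so \(\Pi(E_\mu)=\Pi_n\).

For general \(\mu\), partition \(\supp\mu\) into finitely many Borel sets of diameter at most \(\varepsilon\). Replace the restriction of \(\mu\) to each set by a finitely supported measure on its closure with the same mass and the same integral of \(xx^*\). The resulting measures are isotropic, and their energies tend to \(\En(\mu)\) as \(\varepsilon\to0\).
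\end{proof}

\subsection{From spaces to measures}
We need two classical facts about a finite-dimensional space \(E\), see \cite[Chapters 2 and 6]{DJT}. By trace duality, \(\Pi(E)\) is the maximum of \(\abs{\Tr u}\) over all operators \(u\colon E\to E\) of \(1\)-summing norm at most one. By Pietsch's theorem, for each such \(u\) there is a probability measure \(\nu\) on the unit ball of \(E^*\) with
\begin{equation}\label{eq:Pietsch}
\norm{uv}\leq\int\abs{f(v)}\,d\nu(f)\qquad(v\in E).
\end{equation}
The next lemma follows the approach of K\"onig and Tomczak-Jaegermann \cite{KTJ}.

\begin{lemma}\label{lem:upper}
Let \(E\) be an \(n\)-dimensional Banach space. There exist an integer \(1\leq k\leq n\), a linear surjection \(\Lambda\colon E\to\C^k\) and an isotropic measure \(\mu\) on \(\C^k\) such that \(\En(\mu)\geq\Pi(E)\) and
\begin{equation}\label{eq:ball}
\abs{\ip{\Lambda v}{x}}\leq\norm{v}\qquad(v\in E,\ x\in\supp\mu).
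\end{equation}
\end{lemma}

\begin{proof}
Choose \(u\) and \(\nu\) such that \(\Tr u=\Pi(E)\) and \eqref{eq:Pietsch} holds. There is a linear surjection \(\Lambda\colon E\to\C^k\), for some \(k\leq n\), with
\[
\ip{\Lambda v}{\Lambda v'}=\int f(v)\overline{f(v')}\,d\nu(f)\qquad(v,v'\in E).
\]
Each \(f\in\supp\nu\) vanishes on \(\ker\Lambda\). So \(f=\ip{\Lambda\,\cdot}{x_f}\) for a unique \(x_f\in\C^k\), which depends continuously on \(f\). The image \(\mu\) of \(\nu\) under \(f\mapsto x_f\) is isotropic and satisfies \eqref{eq:ball}.

By \eqref{eq:Pietsch}, we can write \(u=\widetilde u\Lambda\), where \(\widetilde u\colon\C^k\to E\) satisfies \(\norm{\widetilde ux}\leq\int\abs{\ip{x}{y}}\,d\mu(y)\). As \(u\neq0\), we have \(k\geq1\). Finally,
\[
\Pi(E)=\Tr(\Lambda\widetilde u)=\int\ip{\Lambda\widetilde ux}{x}\,d\mu(x)\leq\int\norm{\widetilde ux}\,d\mu(x)\leq\En(\mu).\qedhere
\]
\end{proof}

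\subsection{Splitting an atom}
The following observation will rule out the case \(k<n\) for extremal spaces.

\begin{lemma}\label{lem:split}
If \(\mu\) is a finitely supported isotropic measure on \(\C^k\), then \(\En(\mu)<\Pi_{k+1}\).
\end{lemma}

\begin{proof}
Pick an atom \(x\) of \(\mu\) and a number \(0<w\leq\mu(\{x\})\) with \(w\abs{x}^2<1\). Regard \(\mu\) as a measure on \(\C^k\times\{0\}\subset\C^{k+1}\). Move mass \(w/2\) from \((x,0)\) to each of the two points \((x,\pm w^{-1/2})\). The new measure is isotropic on \(\C^{k+1}\). The only change in the energy comes from the interaction of the moved mass with itself. This increases from \(w^2\abs{x}^2\) to
\[
\frac{w^2}{2}\Bigl(\frac1w+\abs{x}^2\Bigr)+\frac{w^2}{2}\Bigl(\frac1w-\abs{x}^2\Bigr)=w.
\]
Now apply Lemma \ref{lem:lower}.
\end{proof}

\section{Auxiliary results from complex analysis}

This section contains the two analytic facts used in the proof of Theorem \ref{thm:rank}.

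\subsection{Extension of Hilbert space valued maps}
A map whose Gram kernel is the restriction of an analytic kernel extends holomorphically.

\begin{lemma}\label{lem:extend}
Let \(U\subset\C^\ell\) be an open polydisc, and let \(\Gamma(p,p')\) be holomorphic in \((p,\overline{p'})\) on a neighbourhood of the closure of \(U\times U\). Let \(\cH\) be a Hilbert space, and let \((p_i,b_i)_{i\in I}\) be a family in \(U\times\cH\) with
\[
\ip{b_i}{b_j}=\Gamma(p_i,p_j)\qquad(i,j\in I).
\]
Then there is a holomorphic map \(\beta\colon U\to\cH\) with \(\beta(p_i)=b_i\) for all \(i\in I\).
\end{lemma}

\begin{proof}
We may assume that \(U\) is the unit polydisc. Then \(\Gamma(p,p')=\sum_{\alpha,\gamma}c_{\alpha\gamma}\,p^\alpha\,\overline{p'}^{\,\gamma}\), where \(\alpha,\gamma\) are multi-indices and \(C:=(\sum\abs{c_{\alpha\gamma}}^2)^{1/2}\) is finite. The map \(e(p):=(p^\alpha)_\alpha\) is holomorphic from \(U\) to \(\ell_2\). For a finite linear combination \(h=\sum_ia_ie(p_i)\), the Cauchy--Schwarz inequality gives
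\[
\Bigl\lVert\sum_ia_ib_i\Bigr\rVert^2=\sum_{\alpha,\gamma}c_{\alpha\gamma}h_\alpha\overline{h_\gamma}\leq C\norm{h}^2.
\]
So \(e(p_i)\mapsto b_i\) defines a bounded linear operator on the closed span of the vectors \(e(p_i)\). Extend it by zero on the orthogonal complement to an operator \(B\), and put \(\beta:=B\circ e\).
\end{proof}

\subsection{Montel's theorem on analytic sets}
Recall that the common zero set of an arbitrary family of holomorphic functions on an open subset of \(\C^\ell\) is an analytic set, see \cite[Chapter II]{GR}. The next lemma is classical. We include the short proof.

\begin{lemma}\label{lem:Montel}
Let \(A\) be an analytic subset of an open set \(U\subset\C^\ell\). The holomorphic functions \(f\) on \(U\) with \(\abs{f}\leq1\) on \(A\) form an equicontinuous family on \(A\).
\end{lemma}

\begin{proof}
Fix \(a\in A\). The germ of \(A\) at \(a\) is a finite union of irreducible germs, and it suffices to treat one of them, of dimension \(r\geq1\). By the local parametrization theorem \cite[Chapter III]{GR}, this germ has a representative \(A'\subset A\) that admits a proper holomorphic branched covering \(\omega\colon A'\to B\) of the unit ball \(B\subset\C^r\), with \(s\) sheets and with \(\omega^{-1}(0)=\{a\}\).

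Put \(g:=f-f(a)\), so that \(\abs{g}\leq2\) on \(A'\). The elementary symmetric functions of the values of \(g\) on the fibres of \(\omega\) give holomorphic functions \(c_1,\dots,c_s\) on \(B\) such that
\[
g^s+(c_1\circ\omega)\,g^{s-1}+\dots+c_s\circ\omega=0\quad\text{on }A'.
\]
Each \(c_j\) is bounded by \(3^s\) and vanishes at \(0\). The Schwarz lemma gives \(\abs{c_j(\zeta)}\leq3^s\abs{\zeta}\). Therefore \(\abs{f(p)-f(a)}^s\leq6^s\abs{\omega(p)}\) for all \(p\in A'\), and this bound does not depend on \(f\).
\end{proof}

\section{Kernels with finitely many positive squares}\label{sec:rank}

This section is devoted to the proof of Theorem \ref{thm:rank}.

\begin{proof}[Proof of Theorem \ref{thm:rank}]
We may assume that \(F\neq0\) and that \(z(T)\) spans \(\C^m\).

\medskip
\noindent\textit{Step 1: an indefinite inner product space.} We use the standard construction of a Pontryagin space, cf. \cite{Bognar}. Equip the complex vector space with basis \(T\) with the Hermitian form determined by \([x,y]=F(x,y)\). Let \(V\) be its quotient by the radical of this form, and let \(\xi_x\in V\) be the class of \(x\in T\). The rank of \(F\) equals \(\dim V\).

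By the second hypothesis, there is a positive definite subspace \(V_+\subset V\) of maximal finite dimension. Let \(V_-\) be its \([\cdot,\cdot]\)-orthogonal complement, so that \(V=V_+\oplus V_-\). By maximality, the form is negative semidefinite on \(V_-\). It is non-degenerate there, and hence negative definite. Let \(\cK_-\) be the completion of \(V_-\) with respect to \(-[\cdot,\cdot]\), and let \(\cK\) be the Hilbert space direct sum of \(V_+\) and \(\cK_-\). The form extends to \(\cK\) as
\[
[\xi,\eta]=\ip{\xi_+}{\eta_+}-\ip{\xi_-}{\eta_-}.
\]
It is continuous and non-degenerate, and the vectors \(\xi_x\) span a dense subspace. We have to show that \(\dim\cK<\infty\).

Choose \(y_1,\dots,y_m\in T\) such that \(z(y_1),\dots,z(y_m)\) is a basis of \(\C^m\). Define a homogeneous quadratic map \(Z\colon\cK\to\C^m\) by
\[
\ip{Z(\xi)}{z(y_j)}=[\xi,\xi_{y_j}]^2\qquad(1\leq j\leq m).
\]
By the third hypothesis, \(Z(\xi_x)=z(x)\) for all \(x\in T\).

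Let \(L\) be the finite-dimensional space spanned by \(V_+\) and \(\xi_{y_1},\dots,\xi_{y_m}\). Let \(\cH\) be its orthogonal complement in the Hilbert space \(\cK\), and let \(\pr\colon\cK\to L\) be the orthogonal projection. Since \(\cH\subset\cK_-\), we have
\begin{equation}\label{eq:splitting}
[p+b,p'+b']=[p,p']-\ip{b}{b'},\qquad Z(p+b)=Z(p)
\end{equation}
for all \(p,p'\in L\) and \(b,b'\in\cH\).

\medskip
\noindent\textit{Step 2: a cone cut out by quadrics.} Put
\[
\Delta(\xi,\eta):=[\xi,\eta]^2-\ip{Z(\xi)}{Z(\eta)}.
\]
For fixed \(\eta\), this is a continuous homogeneous quadratic polynomial in \(\xi\). Moreover, \(\Delta(\eta,\xi)=\overline{\Delta(\xi,\eta)}\). For \(G\subset\cK\), let \(G^\circ\) be the set of all \(\xi\) with \(\Delta(\xi,\eta)=0\) for every \(\eta\in G\). From now on, let \(G:=\{\xi_x:x\in T\}\) and \(Y:=(G^\circ)^\circ\).

The set \(Y\) is closed and invariant under complex scalars. The third hypothesis says that \(G\subset G^\circ\), and this implies \(G\subset Y\subset G^\circ\). Consequently,
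\begin{equation}\label{eq:square}
[\xi,\eta]^2=\ip{Z(\xi)}{Z(\eta)}\qquad(\xi,\eta\in Y).
\end{equation}
In particular, \([\xi,\xi]=\pm\abs{Z(\xi)}\) on \(Y\). If \(\xi\in Y\) and \([\xi,\xi]=0\), then \(Z(\xi)=0\). By \eqref{eq:square}, this gives \([\xi,\xi_x]=0\) for all \(x\in T\), and so \(\xi=0\). We define
\[
X:=\{\xi\in Y:[\xi,\xi]>0\},\qquad\Sigma:=\{\xi\in X:\norm{\xi}=1\}.
\]
By the first hypothesis, every non-zero \(\xi_x\) lies in \(X\). Hence \(\Sigma\) spans a dense subspace of \(\cK\).

\medskip
\noindent\textit{Step 3: the set \(\Sigma\) is compact.} Let \(\eta_j=p_j+b_j\), with \(p_j\in L\) and \(b_j\in\cH\), be a sequence in \(\Sigma\). After passing to a subsequence, it converges weakly to some \(\eta=p+b\). Then \(p_j\to p\) in norm, \(Z(\eta_j)\to Z(\eta)\), and \(\norm{b_j}^2=1-\norm{p_j}^2\) converges.

Apply \eqref{eq:square} to the pair \(\eta_i,\eta_j\), and let first \(i\) and then \(j\) tend to infinity. This gives \([\eta,\eta]^2=\abs{Z(\eta)}^2\). Therefore,
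\[
[p,p]-\norm{b}^2=[\eta,\eta]\leq\abs{Z(\eta)}=\lim_{j\to\infty}[\eta_j,\eta_j]=[p,p]-\lim_{j\to\infty}\norm{b_j}^2.
\]
Thus \(\norm{b}\geq\lim_j\norm{b_j}\), which together with weak convergence implies \(\eta_j\to\eta\) in norm. So \(\eta\in Y\), \(\norm{\eta}=1\) and \([\eta,\eta]\geq0\). As \(\eta\neq0\), Step 2 shows that \(\eta\in\Sigma\).

\medskip
\noindent\textit{Step 4: the set \(X\) is locally a holomorphic graph over an analytic set.} Fix \(\eta_0\in X\) and put \(p_0:=\pr\eta_0\). Then \(Z(p_0)\neq0\). Identify \(L\) with \(\C^\ell\), and choose a polydisc \(U\) centred at \(p_0\) such that \(\ip{Z(p)}{Z(p')}\) has positive real part on the closure of \(U\times U\). With the principal branch of the square root, the function
\[
\Gamma(p,p'):=[p,p']-\sqrt{\ip{Z(p)}{Z(p')}}
\]
is holomorphic in \((p,\overline{p'})\) near this closure.

Next, choose a bounded open neighbourhood \(N\subset\cK\) of \(\eta_0\) such that \(\pr(N)\subset U\) and \([\xi,\eta]\) has positive real part for all \(\xi,\eta\in N\). Note that \(N\cap Y=N\cap X\). If \(p+b\) and \(p'+b'\) belong to \(N\cap X\), then \eqref{eq:square} and the choice of \(N\) give
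\[
[p+b,p'+b']=\sqrt{\ip{Z(p)}{Z(p')}}.
\]
By \eqref{eq:splitting}, this means that \(\ip{b}{b'}=\Gamma(p,p')\). Lemma \ref{lem:extend} now provides a holomorphic map \(\beta\colon U\to\cH\) such that \(\psi(p):=p+\beta(p)\) satisfies
\begin{equation}\label{eq:graph}
\psi(\pr\xi)=\xi\qquad(\xi\in N\cap X).
\end{equation}

Put \(U':=\psi^{-1}(N)\) and \(A:=\{p\in U':\psi(p)\in Y\}\). The set \(A\) is the common zero set in \(U'\) of the holomorphic functions \(p\mapsto\Delta(\psi(p),\eta)\), where \(\eta\in G^\circ\). It is therefore an analytic subset of the open set \(U'\). By \eqref{eq:graph}, the map \(\psi\) is a homeomorphism from \(A\) onto \(N\cap X\), with inverse \(\pr\).

\medskip
\noindent\textit{Step 5: conclusion.} Since \(\Sigma\) spans a dense subspace, \(\norm{\varphi}_\Sigma:=\max_{\xi\in\Sigma}\abs{\varphi(\xi)}\) is a norm on the dual space \(\cK^*\). Let \(\mathcal B\) be its unit ball. By homogeneity, \(\abs{\varphi(\xi)}\leq\norm{\xi}\) for all \(\varphi\in\mathcal B\) and \(\xi\in X\).

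In the notation of Step 4, the functions \(\varphi\circ\psi\), \(\varphi\in\mathcal B\), are holomorphic on \(U'\). They are uniformly bounded on \(A\), because \(N\) is bounded. By Lemma \ref{lem:Montel}, they are equicontinuous on \(A\). Hence \(\mathcal B\) is equicontinuous on \(N\cap X\). As \(\eta_0\in X\) was arbitrary, \(\mathcal B\) is equicontinuous on \(\Sigma\).

By Step 3 and the Arzel\`a--Ascoli theorem, \(\mathcal B\) is totally bounded with respect to \(\norm{\cdot}_\Sigma\). A normed space with a totally bounded unit ball is finite-dimensional. Thus \(\dim\cK<\infty\).
\end{proof}

\section{Subspaces of \(\ell_\infty^d\) with maximal projection constant}\label{sec:main}

We first apply Theorem \ref{thm:rank} to isotropic measures of maximal energy.

\begin{proposition}\label{prop:finite}
Let \(\mu\) be an isotropic measure on \(\C^n\) with \(\En(\mu)=\Pi_n\). Then the kernel \(\abs{\ip{x}{y}}\) has finite rank on \(\supp\mu\). Moreover, there is an isotropic measure \(\mu'\), supported on a finite subset of \(\supp\mu\), with \(\En(\mu')=\Pi_n\).
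\end{proposition}

\begin{proof}
Put \(T:=\supp\mu\) and \(F(x,y):=\abs{\ip{x}{y}}\). Clearly \(F(x,x)\geq0\). Also, \(F(x,y)^2\) is the Hilbert--Schmidt inner product of the matrices \(xx^*\) and \(yy^*\). So the first and third hypotheses of Theorem \ref{thm:rank} hold. We now verify the second.

For bounded Borel functions \(\phi,\phi'\colon T\to\R\), put
\[
B(\phi,\phi'):=\iint F(x,y)\,\phi(x)\,\phi'(y)\,d\mu(x)\,d\mu(y).
\]
Suppose that \(\phi\) satisfies the \(n^2+1\) real linear conditions
\begin{equation}\label{eq:constraints}
\int\phi\,d\mu=0,\qquad\int\phi(x)\,xx^*\,d\mu(x)=0.
\end{equation}
Then \((1+\varepsilon\phi)\mu\) is isotropic whenever \(\abs{\varepsilon}\) is small. Its energy is a polynomial of degree at most two in \(\varepsilon\), and by Lemma \ref{lem:lower} this polynomial has a local maximum at \(\varepsilon=0\). Hence its quadratic coefficient satisfies \(B(\phi,\phi)\leq0\).

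Assume that the matrix \((F(x_i,x_j))_{i,j=1}^N\) has at least \(n^2+2\) positive eigenvalues for some \(x_1,\dots,x_N\in T\). Let \(\phi_i\) be the indicator function of the ball of radius \(r\) around \(x_i\), divided by the \(\mu\)-measure of this ball. Then \(B(\phi_i,\phi_j)\to F(x_i,x_j)\) as \(r\to0\). So for small \(r\), the form \(B\) is positive definite on a space of functions of dimension \(n^2+2\). This space contains a non-zero solution of \eqref{eq:constraints}, which is a contradiction.

By Theorem \ref{thm:rank}, the functions \(F(\cdot,y)\), \(y\in T\), span a finite-dimensional space of continuous functions on \(T\). Carath\'eodory's theorem yields a finitely supported probability measure \(\mu'\) on \(T\) that has the same integrals as \(\mu\) on this space and on the entries of \(xx^*\). Then \(\mu'\) is isotropic. Using the symmetry of \(F\), we obtain
\[
\En(\mu')=\iint F\,d\mu\,d\mu'=\En(\mu).\qedhere
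\]
\end{proof}

The main result follows by combining this with the lemmas of Section 2.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let \(k\), \(\Lambda\) and \(\mu\) be given by Lemma \ref{lem:upper}. By Lemma \ref{lem:lower},
\[
\Pi_n=\Pi(E)\leq\En(\mu)\leq\Pi_k\leq\Pi_n,
\]
so equality holds throughout. Proposition \ref{prop:finite}, applied in dimension \(k\), gives an isotropic measure \(\mu'=\sum_{i=1}^dw_i\delta_{x_i}\) on \(\C^k\) with \(w_i>0\), \(x_i\in\supp\mu\) and \(\En(\mu')=\Pi_n\).

If \(k<n\), then Lemma \ref{lem:split} yields \(\Pi_n<\Pi_{k+1}\leq\Pi_n\), which is impossible. Hence \(k=n\), and \(\Lambda\) is an isomorphism. By \eqref{eq:ball}, the functionals \(f_i:=\ip{\Lambda\,\cdot}{x_i}\) lie in the unit ball of \(E^*\). The corresponding space \(E_0\) equals \(E_{\mu'}\). By Lemma \ref{lem:lower}, it has dimension \(n\) and projection constant \(\Pi_n\).
\end{proof}

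It remains to prove the two corollaries. In both proofs we fix an isotropic measure \(\mu=\sum_{i=1}^mw_i\delta_{x_i}\) on \(\C^n\) with \(w_i>0\) and \(\En(\mu)=\Pi_n\). We have just shown that such a measure exists.

\begin{proof}[Proof of Corollary \ref{cor:alg}]
Consider the set of energies of all isotropic measures on \(\C^n\) with at most \(m\) atoms. It is defined by a first-order formula over \(\R\) with rational coefficients. By the Tarski--Seidenberg theorem \cite{BCR}, it is a finite union of points and intervals, and all these points and all finite endpoints are algebraic. By Lemma \ref{lem:lower} and the choice of \(m\), its maximum is \(\Pi_n\).
\end{proof}

The last proof uses the blow-up argument of \cite{B2}.

\begin{proof}[Proof of Corollary \ref{cor:rate}]
Every matrix in \(\mathcal{P}_{n,d}\) is of the form \eqref{eq:P} for an isotropic measure with weights \(1/d\). So \(M(n,d)\leq\Pi_n\) by Lemma \ref{lem:lower}.

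For the lower bound, let \(P\in\mathcal{P}_{n,m}\) be the matrix \eqref{eq:P} of \(\mu\), and put \(a:=(\sqrt{w_1},\dots,\sqrt{w_m})\). If \(c\in\R^m\) is a unit vector with positive entries, then the measure \(\sum_ic_i^2\,\delta_{(a_i/c_i)x_i}\) is isotropic and has energy \(c^t\abs{P}c\). By Lemma \ref{lem:lower}, this energy is largest for \(c=a\). Hence \(\abs{P}a=\Pi_na\). Since \(a\) is positive, the Perron--Frobenius theorem shows that the spectral radius of \(\abs{P}\) is \(\Pi_n\). Therefore,
\begin{equation}\label{eq:quadratic}
\Pi_n-c^t\abs{P}c=(c-a)^t\bigl(\Pi_nI-\abs{P}\bigr)(c-a)\leq2\Pi_n\abs{c-a}^2.
\end{equation}

If \(d\) is large, there are positive integers \(d_1,\dots,d_m\) with sum \(d\) and \(\abs{d_i-dw_i}<1\). Put \(c_i:=\sqrt{d_i/d}\), so that \(\abs{c_i-a_i}\leq1/(da_i)\). Replace each entry \(p_{ij}\) of \(P\) by a \(d_i\times d_j\) block whose entries all equal \(p_{ij}/\sqrt{d_id_j}\). The resulting matrix belongs to \(\mathcal{P}_{n,d}\), and the absolute values of its entries add up to \(d\,c^t\abs{P}c\). By \eqref{eq:quadratic},
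\[
\Pi_n-M(n,d)\leq\frac{2\Pi_n}{d^2}\sum_{i=1}^m\frac1{w_i}.
\]
The finitely many remaining values of \(d\) are covered by enlarging the constant.
\end{proof}

\end{document}
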